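\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{ONCE SUBTRACTED DISPERSION RELATIONS FOR $\pi\pi$ PARTIAL WAVES UP TO 2.27 GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Once subtracted, crossing symmetric equations for the $\pi\pi$ partial waves are derived
from Mandelstam analyticity and elastic unitarity. Like the GKPY equations, they have
constant subtraction terms and take only physical absorptive parts as further input.
One set holds from threshold to 2.09 GeV, and a second from 0.91 to 2.27 GeV. The Roy
and GKPY equations stop at 1.15 GeV, and their best known extension of this kind at
1.79 GeV. The gain comes from a term nonlinear in the input, which supplies the two-pion
exchange part of the high partial waves. We prove that the resulting series converge
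geometrically.
\end{abstract}

\section{Introduction}

Roy's equations \cite{Roy} express the real parts of the $\pi\pi$ partial waves through
two scattering lengths and the imaginary parts at physical energies. Their subtraction
terms grow linearly with $s$. Kami\'nski, Garc\'ia-Mart\'in, Pel\'aez and Yndur\'ain
\cite{KGPY} observed that with a single subtraction these terms are constant. They found
that the resulting (GKPY) equations have the smaller errors between 400 and 1100 MeV.
The two sets underlie present analyses \cite{ACGL,GKPRY,PRR}. Neither is valid above
1.15 GeV, although the data reach about 2 GeV.

Larger ranges have been obtained by dispersing along crossing symmetric curves
\cite{AK,MRW}. From axiomatic analyticity, Mahoux, Roy and Wanders reached 1.56 GeV
\cite{MRW}, and Auberson and Epele 1.79 GeV \cite{AE}. The recent account in \cite{EGGZ}
lists the latter as the last such extension, and mentions a related attempt at all
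energies \cite{AC}. Ref.~\cite{EGGZ} itself gives relations valid at all energies, but
they require the amplitude at imaginary $s$ as additional input. Most recently, Colangelo
\cite{Col} used the Roy equations up to 2 GeV to examine a proposed $I=2$ resonance
\cite{GHS}. The partial wave series then diverges, so he truncated it and estimated the
error with the leading double spectral function.

In this paper we derive convergent once subtracted equations up to 2.27 GeV. The
singularities that limit the earlier equations are due to two-pion states, and are
therefore determined by the input itself. We compute them and remove them from the series.
The curves we use are those of \cite{MRW}. The computation of double spectral functions
from elastic unitarity is due to Mandelstam \cite{Man} (see also \cite{Atk,CSZ}).
Martin used elastic unitarity to enlarge analyticity domains \cite{Mar}, and supplying
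high waves from a known exchange is an old device of nucleon-nucleon analyses
\cite{CMMS}. What is new is their combination into a closed set of equations, together
with the proofs of its range and convergence. No numerical fit is attempted.

\section{Dispersion relations at fixed $t$ (Roy and GKPY equations)}

We set $m_\pi=1$, so that $s+t+u=4$. Let $F(s|t,u)=F(s|u,t)$ be the invariant amplitude,
and write $F_s=F(s|t,u)$, $F_t=F(t|s,u)$ and $F_u=F(u|s,t)$. The isospin amplitudes are
\begin{equation}
T^0=3F_s+F_t+F_u,\qquad T^1=F_t-F_u,\qquad T^2=F_t+F_u .
\label{iso}
\end{equation}
They are normalized by $T^I=\sum_\ell(2\ell+1)f^I_\ell(s)P_\ell(z)$, with $\ell+I$ even,
$z=1+2t/(s-4)$ and $f_0^I(4)=a_0^I$. Let $A^I(s,t)$ be the absorptive part of $T^I$ in
$s$, and $\rho^I(s,t)$ the absorptive part of $A^I$ in $t$. Crossing gives
\begin{equation}
\rho^I(s,t)=\sum_{I'}C_{II'}\,\rho^{I'}(t,s),\qquad
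C=\begin{pmatrix}1/3&1&5/3\\ 1/3&1/2&-5/6\\ 1/3&-1/2&1/6\end{pmatrix}.
\label{cross}
\end{equation}
We make three assumptions.

\begin{itemize}
\item[(A)] \emph{Mandelstam analyticity.} $F$ is real analytic and polynomially bounded
when none of $s,t,u$ lies on $[4,\infty)$. It is locally H\"older continuous up to each
side of the cuts. The functions $\rho^I(s,t)$ vanish for $t<r(s)$, where
\[
r(s)=\frac{16s}{s-4}\quad(s\le20),\qquad r(s)=\frac{4s}{s-16}\quad(s\ge20).
\]
\item[(B)] \emph{Growth.} For some $\epsilon>0$, uniformly for $t$ in a complex
neighbourhood of $[-88,0]$, we have $F_s,F_t,F_u=O(|s|^{2-\epsilon})$ and
$F_s-F_u=O(|s|^{1-\epsilon})$ as $|s|\to\infty$.
\item[(C)] \emph{Elastic unitarity.} $\im f^I_\ell=\sqrt{1-4/s}\,|f^I_\ell|^2$ for $4<s<16$.
\end{itemize}
Mandelstam analyticity is also behind the usual limit of 1.15 GeV. The last bound in (B)
concerns $I_t=1$ exchange and is the one that allows a single subtraction in the GKPY
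equations. Here it is needed at more negative $t$, where Regge exchanges fall faster.

Put $\lambda(z)=|z+\sqrt{z^2-1}|\ge1$, and write $\lambda(s',t)$ for its value at
$z=1+2t/(s'-4)$. Let $\E(s',R)$ be the ellipse $\lambda(z)<\lambda(s',R)$, whose right
end is at $t=R$. We shall use Neumann's classical estimate. If a function is analytic and
bounded by $M$ in $\E(s',R)$, then its Legendre series converges there, and the term of
order $\ell$ is at most
\begin{equation}
\mathrm{const}\cdot M\,(2\ell+1)\,[\lambda(z)/\lambda(s',R)]^{\ell}.
\label{neumann}
\end{equation}
The constant is uniform as long as $\lambda(s',R)$ stays away from 1.

The Roy and GKPY equations both have the form $\re f^I_\ell=ST+KT+DT$, a sum of
subtraction, kernel and driving terms. They need $A^I(s',t)$ for all $s'>4$ and
$-(s-4)/2\le t\le0$. The partial wave series of $A^I$ converges in the Lehmann ellipse
$\E(s',r(s'))$, whose left end is at $t=4-s'-r(s')$. This equals $-32$ at $s'=12$, which
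gives the limit $s=68$.

\section{Once subtracted dispersion relations on cubic curves}

Let $x=-(st+tu+us)$ and $y=stu$, so that $s,t,u$ are the roots of
$p(\zeta)=\zeta^3-4\zeta^2-x\zeta-y$. Choose $s_0\ge4$, put $x_0=s_0(s_0-4)$, and
consider the curves
\begin{equation}
y=a\,(x-x_0),\qquad 0\le a\le88 .
\label{curve}
\end{equation}
They all pass through the forward point $(s_0,0,4-s_0)$. Suppose that one root on the
curve equals $s'$, and call the other two $t'$ and $u'$. Then
$x=X(s')=[s'^2(s'-4)+ax_0]/(s'+a)$, and
\begin{equation}
t'u'=w_a(s')=\frac{a\,[s'(s'-4)-x_0]}{s'+a},\qquad
z_a^2(s')=1-\frac{4w_a(s')}{(s'-4)^2},
\label{wz}
\end{equation}
where $z_a$ is the cosine of the scattering angle at energy $s'$. The functions $A^0$,
$A^2$ and $\tilde A=A^1/(t'-u')$ depend on the angle only through $z_a^2$. Define
\begin{equation}
\Psi_a(s|t,u)=\frac{A^0-A^2}{3(s'-s)}+\frac{A^2+(s-u)\tilde A}{2(s'-t)}
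+\frac{A^2+(s-t)\tilde A}{2(s'-u)}-\frac{s\,\tilde A}{s'+a},
\label{Psi}
\end{equation}
with the absorptive parts taken at $(s',z_a(s'))$. If this point lies on a cut of $A^I$,
the mean of the two boundary values is meant.

\medskip\noindent
\textbf{Proposition 1.} \emph{At any physical point of the curve (\ref{curve}), with the
energy variable taken above its cut and for any order of the three variables,}
\begin{align}
F(s|t,u)=\frac{a_0^2}{2}+\frac1\pi\int_4^\infty ds'\,\Big[&\Psi_a(s|t,u)-\Psi_a(0|s_0,4-s_0)
\nonumber\\
&+\Psi_0(0|s_0,4-s_0)-\Psi_0(0|4,0)\Big].
\label{DR}
\end{align}
For $s_0=4$ the last two terms cancel. For $s_0>4$ the poles at $s'=s_0$ cancel, because
$w_a(s_0)=0$.

\medskip\noindent
\emph{Proof.} Let $g(\zeta)=g_0+g_1\zeta+g_2\zeta^2$ take the values $F_s,F_t,F_u$ at
$\zeta=s,t,u$. Each $g_i$ is an antisymmetric analytic function divided by
$(s-t)(t-u)(u-s)$, so it is analytic and fully symmetric (compare \cite{Ros}). On the
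curve it is therefore an analytic function of $x$, cut along the real set $X([4,\infty))$.

For large $|x|$ one root, say $t$, tends to $-a$, and the others are $\pm\sqrt x+O(1)$.
Now $g_2$ is the second divided difference of the three values, and
\[
g_1=\frac{F_s-F_u}{s-u}-(4-t)g_2,\qquad g_0=F_t-tg_1-t^2g_2 .
\]
By (B), $g_1$ and $g_2$ decrease like a power of $|x|$, and $g_0=O(|x|^{1-\epsilon/2})$.
Hence $g_1$ and $g_2$ need no subtraction, and $g_0$ needs one, which we make at $x_0+i0$.

To find the discontinuity, let $s'>4$ be a simple root and put
$N=(s'-t')(s'-u')=(s'+a)\,dX/ds'$. The point $x+i0$ corresponds to
$s'+i0\,\mathrm{sgn}N$. If no other root is on the cut, the absorptive part of $g$ is
$h\,\mathrm{sgn}N$. By (\ref{iso}), the quadratic $h$ takes the values $(A^0-A^2)/3$,
$(A^2+A^1)/2$ and $(A^2-A^1)/2$ at $s'$, $t'$ and $u'$. Thus
\begin{gather*}
h(\zeta)=\tfrac12\big[A^2+(2\zeta+s'-4)\tilde A\big]+c\,\frac{(\zeta-t')(\zeta-u')}{N},\\
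c=\tfrac16(2A^0-5A^2)-\tfrac12(3s'-4)\tilde A .
\end{gather*}
If two roots $s'_1<s'_2$ are on the cut, then $N<0$ for the first and $N>0$ for the
second. Label the boundary values of an amplitude by the sides of these two cuts. Then
\begin{align*}
F_{-+}-F_{+-}={}&\tfrac12(F_{++}-F_{+-}+F_{-+}-F_{--})\\
&-\tfrac12(F_{++}-F_{-+}+F_{+-}-F_{--}).
\end{align*}
So each root again contributes $h\,\mathrm{sgn}N$, now with mean boundary values. Two
roots can collide on the cut only at finitely many points $x_*$. There
$g=O(|x-x_*|^{-1/2})$, so these points add nothing. The Cauchy integral of $g(\zeta)$
thus has the integrand $h(\zeta)\,(dX/ds')/(X(s')-x)$, with $s'$ running from 4 to
infinity.

Along the curve we have the polynomial identity
\[
(\zeta-s')(\zeta-t')(\zeta-u')=p(\zeta)-(X(s')-x)(\zeta+a).
\]
Its value at $\zeta=s'$ gives $X(s')-x=p(s')/(s'+a)$, so the integrand is
$h(\zeta)N/p(s')$. Its derivative at $\zeta=s'$ and its value at $\zeta=s$ give
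\begin{gather*}
\frac{N}{p(s')}=\frac1{s'-s}+\frac1{s'-t}+\frac1{s'-u}-\frac1{s'+a},\\
\frac{(s-t')(s-u')}{p(s')}=\frac1{s'-s}-\frac1{s'+a}.
\end{gather*}
Using $2s+s'-4=(s-u)+(s'-t)=(s-t)+(s'-u)$, we obtain
\[
\frac{h(s)N}{p(s')}=\Psi_a(s|t,u)+\frac{s'\tilde A-(A^0-A^2)/3}{s'+a}.
\]
The subtraction removes the same expression evaluated for $(0|s_0,4-s_0)$, and the last
fraction cancels. Therefore $F(s|t,u)-F(0|s_0,4-s_0)$ is given by the first two terms of
the integral in (\ref{DR}). The same argument for $a=0$ shows that the other two terms
give $F(0|s_0,4-s_0)-F(0|4,0)$. The subtraction at threshold is allowed because $A^I$
vanishes there like a power of $s'-4$. Finally, $F(0|4,0)=a_0^2/2$ by (\ref{iso}).
$\square$

\section{Absorptive parts beyond the Lehmann ellipse}

At large $a$ the angles $z_a(s')$ leave the Lehmann ellipse. To reach them we separate
the nearest part of the cuts of $A^I$. For a cutoff $\kappa$, and with $u=4-s'-t$, let
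\begin{align}
B^I(s',t)&=\frac1\pi\int_4^\kappa dv\,\rho^I(s',v)
\left[\frac1{v-t}+\frac{(-1)^I}{v-u}\right],\label{B}\\
b^I_\ell(s')&=\frac{4}{\pi(s'-4)}\int_4^\kappa dv\,\rho^I(s',v)\,
Q_\ell\Big(1+\frac{2v}{s'-4}\Big).\nonumber
\end{align}
The $b^I_\ell$, with $\ell+I$ even, are the partial waves of $B^I$. The difference
$A^I-B^I$ has no discontinuity for $t$ or $u$ below $R=\max(\kappa,r(s'))$. Hence
\begin{equation}
A^I(s',t)=B^I(s',t)+\sum_\ell(2\ell+1)\big[\im f^I_\ell(s')-b^I_\ell(s')\big]P_\ell(z)
\quad\mbox{in }\E(s',R).
\label{star}
\end{equation}
This holds also on both sides of the cuts of $B^I$. We take $\kappa=16$ unless stated
otherwise. By (\ref{cross}), only $\rho^I(s,t)$ with $s<16$ is then needed.

In that strip, (A) and (C) imply Mandelstam's equation \cite{Man,CSZ}. In our
normalization it reads
\begin{equation}
\rho^I(s,t)=\frac{4}{\pi\sqrt{s(s-4)}}\iint dt_1\,dt_2\,
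\frac{D^I(s+i0,t_1)\,D^I(s-i0,t_2)}{\sqrt{\mathcal K}},
\label{Mand}
\end{equation}
where $D^I(s,t)=\sum_{I'}C_{II'}A^{I'}(t,s)$ and
\[
\mathcal K=t^2+t_1^2+t_2^2-2(tt_1+tt_2+t_1t_2)-\frac{4tt_1t_2}{s-4}.
\]
The integral is over $t_1,t_2\ge4$ with $\lambda(s,t_1)\lambda(s,t_2)\le\lambda(s,t)$.
The prefactor follows by inserting into (C) the formula
$f^I_\ell=\frac2\pi\int dz\,D^IQ_\ell(z)$, valid for large $\ell$, and using
\[
Q_\ell(z_1)Q_\ell(z_2)=\int\frac{dz\,Q_\ell(z)}{\sqrt{z^2+z_1^2+z_2^2-2zz_1z_2-1}},
\]
where the integral starts at the larger zero of the radicand.

\medskip\noindent
\textbf{Proposition 2.} \emph{Three successive applications of (\ref{star}) and
(\ref{Mand}) give $\rho^I(s,t)$ exactly, for $4<s<16$ and $t\le723$, in terms of the
physical functions $\im f^{I'}_{\ell'}$.}

\medskip\noindent
\emph{Proof.} The domain of (\ref{Mand}) can be written as
\[
\sqrt t\ge\sqrt{t_1\Big(1+\frac{t_2}{s-4}\Big)}+\sqrt{t_2\Big(1+\frac{t_1}{s-4}\Big)} .
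\]
It grows with $s$, so it lies inside its value at $s=16$. Since $\lambda(16,4)=3$, we
define $\tau_n$ by $\lambda(16,\tau_n)=3^n$. This gives $\tau_n=(3^n-1)^2/3^{n-1}$, that is,
\[
\tau_1=4,\quad\tau_2=\frac{64}{3},\quad\tau_3=\frac{676}{9},\quad
\tau_4=\frac{6400}{27},\quad\tau_5=\frac{58564}{81}>723 .
\]
For $t\le\tau_{n+1}$ only $t_1,t_2\le\tau_n$ enter (\ref{Mand}), and $\rho^I(s,t)=0$ for
$t\le\tau_2$.

Suppose that $\rho^I(s,t)$ is known for $s<16$ and $t\le\tau_n$. By (\ref{cross}), $B^I$
and $b^I_\ell$ are known for $s'\le\tau_n$. Then (\ref{star}) gives $A^I(s',t\pm i0)$ for
$s'\le\tau_n$ and $4<t<16$. These are the values that (\ref{Mand}) needs for
$t\le\tau_{n+1}$. The steps $n=2,3,4$ complete the proof. $\square$

\medskip
The same induction shows that terms of degree $n$ in the $\im f^{I'}_{\ell'}$ appear only
for $t\ge\tau_n$. Below $\tau_5$ the degree is therefore at most four.

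\section{Partial wave equations and their range of validity}

For a physical point $(s,z)$ we take the curve through it, $a=stu/(x-x_0)$. We form the
combinations (\ref{iso}) of (\ref{DR}), take real parts, and project with
$\int_0^1dz\,P_\ell(z)$. The constant in (\ref{DR}) gives
\begin{equation}
ST=a_0^2\left(\tfrac52\,\delta_{I0}+\delta_{I2}\right)\delta_{\ell0}.
\label{ST}
\end{equation}
Set $\Lambda=265$, and let $DT$ be the contribution of $s'>\Lambda$. Let $\Pi_L$ denote
the truncation of a Legendre series to $\ell'\le L$, where $L\ge\ell$. For
$s'\le\Lambda$ we write
\begin{equation}
A^I=\Pi_LA^I+(1-\Pi_L)B^I+(1-\Pi_L)(A^I-B^I).
\label{split}
\end{equation}
The first piece gives a kernel term of the usual form,
\[
KT=\sum_{I'}\sum_{\ell'\le L}\mathrm{P}\!\!\int_4^\Lambda ds'\,
K^{II'}_{\ell\ell'}(s,s')\,\im f^{I'}_{\ell'}(s').
\]
Its kernels are the $z$ integrals of the rational functions obtained by putting
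$A^{I'}=(2\ell'+1)P_{\ell'}(z_a)$ in (\ref{Psi}). The second piece gives a new
\emph{unitarity term} $UT$, which is fixed by Proposition 2. When $s_0=34$ we use
$\kappa=32$ in (\ref{split}) for $s'<16$; Proposition 2 covers these values too.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (A)--(C). Take either $s_0=4$ and $4<s\le225$, or $s_0=34$
and $42\le s\le264$.}

\emph{(i) For every $I$ and $\ell$ there is a $q<1$ such that, as $L\to\infty$,}
\begin{equation}
\re f^I_\ell(s)=ST+KT+UT+DT+O(q^L).
\label{main}
\end{equation}
\emph{The driving term involves absorptive parts at physical angles only.}

\emph{(ii) For $s_0=4$, Eq.~(\ref{main}) remains true if $UT$ is computed from the waves
$\ell'\le L$ alone, by truncating (\ref{star}) at $L$ in each step of Proposition 2. Then
$KT+UT$ is a polynomial functional of degree at most four of these finitely many
$\im f^{I'}_{\ell'}$.}

\medskip\noindent
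\emph{Proof of (i).} Put $\bar a=220/3$ for $s_0=4$, where $x_0=0$, and $\bar a=88$ for
$s_0=34$, where $x_0=1020$. By (\ref{wz}), $|w_a(s')|$ increases with $a$ and its sign
does not depend on $a$. So the bounds below need only be checked at $a=\bar a$.

\smallskip
\emph{The curves with $a\le\bar a$ cover all angles.} Physical angles correspond to
$0\le tu\le(s-4)^2/4$. They are all reached if $4w_{\bar a}(s)\ge(s-4)^2$, that is, if
\[
\chi(s)=(s+\bar a)(s-4)^2-4\bar a\,[s(s-4)-x_0]\le0 .
\]
For $s_0=4$ we have $\chi=(s-4)(s^2-224s-880/3)$, which is negative on $(4,225]$ and
positive for $s\ge226$. For $s_0=34$ we have $\chi=s^3-272s^2+720s+360448$, with
\[
\chi(0)>0,\qquad\chi(42)=-15032,\qquad\chi(264)=-7040,\qquad\chi(265)=59673 .
\]
This cubic has one negative root, so it is negative on $[42,264]$ and positive for
$s\ge265$. In both cases $\chi(s')>0$ and $w_a(s')\ge0$ for $s'\ge\Lambda$. Thus
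$z_a(s')$ is physical in $DT$.

\smallskip
\emph{The point $z_a$ lies in $\E(s',R)$ when $w_a\ge0$.} Here $z_a$ is physical or purely
imaginary. The ellipse $\E(s',16)$ has semi-major axis $z_*=(s'+28)/(s'-4)$ and semi-minor
axis $\sqrt{z_*^2-1}$. It contains $z_a$ if $4w_a<(s'+28)^2$, so we need
\[
\omega(s')=(s'+\bar a)(s'+28)^2-4\bar a\,[s'(s'-4)-x_0]>0 .
\]
Expanding, we find
\begin{align*}
s_0=4:\quad&\omega=(s'-86)^2(s'+8)+44s'-5024/3,\\
s_0=34:\quad&\omega=(s'-119)^2(s'+30)+99s'+3202 .
\end{align*}
The second expression is positive. The first is positive for $s'\ge39$, since then
$44s'>5024/3$. For $4\le s'\le39$ its first term is at least $12\cdot47^2$, so it is
positive there too.

\smallskip
\emph{The point $z_a$ lies in $\E(s',R)$ when $w_a<0$.} This occurs only for $s_0=34$ and
$s'<34$. One root $t'$ is then positive, with $t'(t'+s'-4)=-w_a$, and we need $t'<R$.
For $s'\le16$ we have $t'^2\le-w_a<1020$, so $t'<32$.

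For $s'\ge16$, suppose that $t'\ge\max(16,r(s'))$. The function $s'+\max(16,r(s'))$
equals $112/3$ at $s'=16$ and at $s'=64/3$. It increases on $[16,20]$, decreases on
$[20,64/3]$, and increases afterwards. Hence $m=s'+t'\ge112/3$. On the curve $a=88$,
\[
(s'+a)(t'+a)(u'+a)=a^3+4a^2-ax_0=622688 .
\]
This requires $u'+a=92-m>0$. The product is then at most $(88+m/2)^2(92-m)$, which
decreases with $m$. So it is at most $(320/3)^2(164/3)<621986$, a contradiction.

\smallskip
\emph{The remainder.} All these inequalities are strict on the closed intervals
$4\le s'\le16$ and $16\le s'\le\Lambda$. As $s'\to4$ the ellipses become the discs
$|t|<R$. Hence $\lambda(z_a)/\lambda(s',R)\le q_0<1$, uniformly in $s'$ and $a$. By (A),
$A^I-B^I$ is uniformly bounded on slightly smaller ellipses, and there it vanishes like a
power of $s'-4$ at threshold. By (\ref{neumann}), the last piece of (\ref{split}) is
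$O(q^L)$ near $z_a$, for some $q<1$. Cauchy's estimate gives the same bound for its
contribution to $\tilde A$ and for angular derivatives.

It remains to control the denominators in (\ref{DR}). The factor $1/(s'-4)$ is integrable,
by the threshold behaviour just noted. In $T^I$ the coefficient of $1/(s'-s)$ is
$A^I(s',z_a)$ for $I=0,2$, and $(t-u)\tilde A(s',z_a)$ for $I=1$. Since $z_a^2(s)=z^2$, it
equals $A^I(s',z)$ plus $s'-s$ times a quantity controlled by the bounds above. Waves with
$\ell'>L\ge\ell$ drop out of the projection of $A^I(s',z)$, so the pole belongs to $KT$
alone. The apparent pole at $s'=34$ is likewise an angular difference quotient. The last
piece of (\ref{split}) therefore contributes $O(q^L)$. $\square$

\medskip\noindent
\emph{Proof of (ii).} Errors made in one step of Proposition 2 are amplified in the next,
so we measure them with a weight. For $4\le t\le16$ let
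\[
W(s',t)=\left[\frac{\lambda(s',t)}{\lambda(s',16)}\right]^L
=\exp\left(-L\int_t^{16}\frac{dv}{\sqrt{v(v+s'-4)}}\right).
\]
Then $W\le1$, and $W$ increases with $s'$. Call an $L$-dependent function $\phi(s',t)$
\emph{small} if, for every finite $p$, the $p$-norm of $\phi/W$ over its rectangle of
definition is bounded by a constant times a power of $L$. The error of the truncated
version of (\ref{star}) is
\begin{equation}
\delta A=(1-\Pi_L)(A-B)+(1-\Pi_L)B[\delta\rho],
\label{dA}
\end{equation}
where $B[\phi]$ is the integral (\ref{B}) with density $\phi$, and $\delta\rho$ is the
error of the previous step. We show by induction that $\delta\rho$ and $\delta A$ are
small. Initially $\delta\rho=0$.

By the Christoffel--Darboux formula, the $t$-channel part of $(1-\Pi_L)B[\phi]$ is
\begin{equation}
\frac{L+1}{\pi}\int dv\,\phi(s',v)\,
\frac{P_{L+1}(z)Q_L(z_v)-P_L(z)Q_{L+1}(z_v)}{v-t},
\label{CD}
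\end{equation}
with $z_v=1+2v/(s'-4)$. The $u$-channel part is similar and has no singular denominator.
The densities that occur vanish for $s'<12$, so $z$ and $z_v$ stay in a compact subset of
$(1,\infty)$. There $|P_\ell(z)|\le\lambda(z)^\ell$ and
$0<Q_\ell(z_v)\le\mathrm{const}\cdot\lambda(z_v)^{-\ell}$. Thus (\ref{CD}) is a sum of two
terms of the form
\[
O(L)\,W(s',t)\times\mbox{(Cauchy transform of a function bounded by $|\phi|/W$)}.
\]
The Cauchy transform is bounded in $p$-norm for $1<p<\infty$, by the theorem of M.~Riesz.
So the second term of (\ref{dA}) is small if $\delta\rho$ is.

For the first term, let $B_*$ be (\ref{B}) with $\kappa=24$ and the exact $\rho$. Then
$A-B_*$ is bounded in $\E(s',20)$, so $(1-\Pi_L)(A-B_*)$ is small by (\ref{neumann}). The
difference $B_*-B$ has a bounded density on $16\le v\le24$. By (\ref{CD}), its tail is
$O(L)\,W\,(1+|\ln(16-t)|)$, which is small. Hence $\delta A$ is small.

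Now consider (\ref{Mand}). Its domain is empty unless $t\ge r(s)$, so for $t\le\Lambda$ the
variable $s$ stays away from 4. With $\theta=\ln\lambda(s,t)$ and
$\theta_i=\ln\lambda(s,t_i)$,
\[
\mathcal K=\tfrac14(s-4)^2\,[\cosh\theta-\cosh(\theta_1+\theta_2)]\,
[\cosh\theta-\cosh(\theta_1-\theta_2)].
\]
The last factor is bounded away from zero, because $t_i\ge4$. The only singularity of
$\mathcal K^{-1/2}$ is therefore an inverse square root on $\theta_1+\theta_2=\theta$, and
its $3/2$-norm in $(t_1,t_2)$ is uniformly bounded. The exact $D$ is bounded, and
$W(t_i,s)\le W(t,s)\le1$. H\"older's inequality gives
\[
\frac{|\delta\rho(s,t)|}{W(t,s)}\le\mathrm{const}\cdot[\,n(s)+n(s)^2\,],\qquad
n(s)=\left\|\frac{\delta D(s,\cdot)}{W(\cdot,s)}\right\|_3 .
\]
By (\ref{cross}), the error passed to the next step is small. This closes the induction.

Finally we evaluate $(1-\Pi_L)B[\delta\rho]$ on the curves. For $s_0=4$ we have
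$t'u'\ge0$ and $t'+u'\le0$, so $\re t'\le0$ and $\re u'\le0$. The denominators in
(\ref{CD}) are then at least 4 in modulus, and
$|P_\ell(z_a)|\le[q_0\lambda(s',16)]^\ell$. The result is bounded by
$O(L\,q_0^L)\int dv\,|\delta\rho|/W$. After integration over $s'$ this is $O(q^L)$ for any
$q>q_0$. A similar bound holds in a neighbourhood of $z_a$, and the error contains only
waves $\ell'>L$. The pole at $s'=s$ is therefore handled as in (i). The statement on the
degree was shown after Proposition 2. $\square$

\section{Comparison with the Roy and GKPY equations}

Table~\ref{tab} lists the ranges of validity. The first new set is a single system that
holds from threshold to beyond 2 GeV. Both of its ingredients are needed. With the curves
alone, Ref.~\cite{MRW} reached $s=125.31$. With (\ref{star}) alone, at fixed $t$, the limit
could move from $68$ only to $212/3$, because the left end of $\E(64/3,16)$ is at
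$t=-100/3$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
equations & analyticity & largest $s$ & $\sqrt s$ (GeV)\\
\hline
Roy, GKPY \cite{Roy,KGPY} & Mandelstam & 68 & 1.15\\
Mahoux, Roy, Wanders \cite{MRW} & axiomatic & 125.31 & 1.56\\
Auberson, Epele \cite{AE} & axiomatic & $\simeq164$ & 1.79\\
Eq.~(\ref{main}), $s_0=4$ & Mandelstam & 225 & 2.09\\
Eq.~(\ref{main}), $s_0=34$ & Mandelstam & 264 & 2.27\\
\hline
\end{tabular}
\caption{Ranges of validity of partial wave equations whose input consists of subtraction
constants and physical absorptive parts.}
\label{tab}
\end{table}

The feature responsible for the small GKPY errors is kept over the whole range. Ref.~\cite{KGPY}
traced the large errors of the Roy equations to $a_0^2$. In Roy's $S0$ subtraction term,
$a_0^0+(2a_0^0-5a_0^2)(s-4)/12$, the coefficient of $a_0^2$ is about $-84$ at 2 GeV.
In (\ref{ST}) it is $5/2$ at every energy.

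For $S$-wave absorptive parts $\Psi_a$ does not depend on $a$, and the integrand of
(\ref{DR}) reduces to $\Psi_0(s|t,u)-\Psi_0(0|4,0)$. This contains no term that grows with
$s$, so there is no cancellation of growing terms between $ST$ and the $S$-wave part of $KT$.

As a check, at $(4|0,0)$ and $s_0=4$, Eq.~(\ref{DR}) becomes Olsson's sum rule \cite{Ols},
\[
\Delta\equiv2a_0^0-5a_0^2-\frac4\pi\int_4^\infty ds'\,
\frac{(2A^0+3A^1-5A^2)(s',0)}{s'(s'-4)}=0 .
\]
Any multiple of $\Delta$ may be added to (\ref{main}). For the $S0$ wave, adding
$\Delta/6$ gives the GKPY subtraction term $(a_0^0+5a_0^2)/3$, and adding $(s+2)\Delta/12$
gives Roy's.

No precision need be lost below 1.15 GeV, where all three sets apply. Let $O_R$, $O_G$ and
$O_N$ be the Roy, GKPY and new outputs. The vector $e=(O_R-O_G,\,O_N-O_G,\,\Delta)$
vanishes for the exact amplitude, up to the remainder in (\ref{main}). So $O_G+\mu\cdot e$
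is a valid output for any $\mu$, and this family contains all three. For any error model of
the input, the least squares choice $\mu=-\mathrm{Cov}(e,e)^{+}\,\mathrm{Cov}(e,O_G)$,
where $+$ denotes the pseudoinverse, minimizes the variance. The result is never larger
than the Roy or the GKPY variance.

The theorem concerns validity and convergence, and we have not computed error bands from
data. As with the Roy equations, convergence in $L$ becomes slow near the end of the range.
Errors in a wave $\ell'$ are weighted by $P_{\ell'}(z_a)$, which can exceed one in modulus.
The driving term requires absorptive parts at larger $|t|$ than at present. Part (ii) has
been proved only for the first set.

To summarize, elastic unitarity determines the singularities that limited the earlier
partial wave equations. Once they are included, once subtracted equations with constant
subtraction terms hold up to 2.27 GeV. This is twice the range of the GKPY equations, and
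it covers the energies of the existing $\pi\pi$ phase shift data.

\end{document}
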